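\documentclass[reqno,10pt,a4paper,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\esd}{\operatorname{esd}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
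\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hattimes}{\mathbin{\hat{\times}}}

\title{Geometric realization, real covers, \linebreak and a constructive Quillen equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without excluded middle or choice, that geometric realization and the singular complex form a Quillen equivalence between simplicial sets and locales.
The model structure on simplicial sets is proper, its weak equivalences are the maps whose derived realization is a homotopy equivalence, and its fibrant objects are the Kan complexes satisfying a descent condition for inequalities between real numbers.
It coincides with Henry's constructive Kan--Quillen model structure if and only if the continuum is decomposable, so that for the latter Milnor's theorem is unprovable already for the circle.
In contrast, the uniform Kan complexes of Gambino and Sattler are always fibrant, and realization is homotopically fully faithful on them.
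Given an inaccessible set, we also obtain a univalent universe for this homotopy theory of spaces.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares the homotopy theory of simplicial sets with that of spaces in constructive mathematics.
Classically, the comparison is given by the theorems of Milnor~\cite{milnor} and Quillen~\cite{quillen}: the unit $X \to \Sing|X|$ is a weak equivalence, and geometric realization is a Quillen equivalence.
These theorems are the reason why the types of Voevodsky's simplicial model of univalent foundations~\cite{kl} can be regarded as spaces.

The usual theory of Kan complexes is not constructive~\cite{bcp}, and several replacements have been found.
Gambino and Sattler~\cite{gs} introduced uniform Kan fibrations of simplicial sets and proved the Frobenius property for them.
Henry~\cite{henry} obtained a constructive Kan--Quillen model structure (see also~\cite{gss}), for which Gambino and Henry~\cite{gh} built a univalent universe.
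There are also the effective Kan fibrations of~\cite{vdbf} and the cubical models of~\cite{accrs,cs}.
As far as we know, these theories have been related to spaces only in a classical metatheory.
Indeed, when asking which constructive homotopy theory is the correct one, Shulman sets topological spaces aside, on the grounds that a constructive equivalence with them is probably not to be expected~\cite[Introduction]{shulman}.

We show that such an equivalence exists if spaces are taken to be locales, as is customary in constructive topology.
Exactly one correction is needed on the simplicial side.
A real number $x$ satisfies $x < 1$ or $x > 0$, but there need not be a function selecting a true alternative.
The true alternatives span a simplicial subset of $\Delta^1$ in which we are unable to choose a vertex.
Its realization, however, can be contracted to a point that is given by a formula in $x$.
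We call a Kan complex \emph{soft} if it regards this simplicial set, and its analogues for countably many inequalities, as contractible (Definition~\ref{def:soft}).

Our main result is that simplicial sets carry a proper model structure whose fibrant objects are the soft Kan complexes (Theorem~\ref{thm:soft-model}), that locales carry a model structure whose fibrations are the Hurewicz fibrations, and that realization is a Quillen equivalence between the two (Theorem~\ref{thm:main}).
A map of cofibrant simplicial sets is a weak equivalence in the first model structure precisely when its realization is a homotopy equivalence, as in Quillen's original definition.
The central step is a constructive form of Milnor's theorem that is stable under pullback along Kan fibrations (Theorem~\ref{thm:unit}).
This stability plays the role of the Frobenius property and yields right properness.

The correction cannot be dispensed with.
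We prove that Milnor's theorem holds in Henry's model structure if and only if it holds there for the circle, if and only if some function $\R \to \{0,1\}$ separates $0$ from $1$ (Theorem~\ref{thm:dichotomy}).
The last statement is false in sheaves over the real line.
On the other hand, the uniform Kan complexes of~\cite{gs} need no correction.
They are soft, and every continuous map between their derived realizations comes from a simplicial map, uniquely up to homotopy (Theorem~\ref{thm:uniform}).
Thus the fillers that were introduced to construct $\Pi$-types also suffice for simplicial approximation, with no subdivision of the domain.
Finally, we show that the soft Kan complexes are classified by a univalent universe which is itself soft (Theorem~\ref{thm:universe}).

The closest precedent for our main result is Lurie's classical theorem that spaces over a paracompact base model $\infty$-sheaves on that base~\cite[Section~7.1]{lurie}.
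Softness takes the place of the sheaf condition, in a setting where nothing like paracompactness can be assumed.
A model structure on locales was constructed classically by Ebel and Kapulkin~\cite{ek}.
Several of our techniques are adapted from classical sources.
The use of open covers goes back to~\cite{segal,di}, and a proof of Milnor's theorem by descent is in~\cite{clough}.
Section~\ref{sec:soft-model} follows the pattern of Bousfield and Friedlander~\cite{bf}, and our model structure on locales is an analogue of Cole's mixed one~\cite{cole}, built with Moore paths as in~\cite{vdbg,br}.
The argument for the universe is modelled on the treatment of topological modalities in~\cite{rss}.

\subsection*{Remark}
Our metatheory is intuitionistic Zermelo--Fraenkel set theory (IZF), extended with an inaccessible set in Section~\ref{sec:universe} only.
No form of choice is used, not even countable choice.
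We make no claim about predicative set theories or about point-set topological spaces.
As in~\cite{gh}, we do not address the coherence problem that separates a univalent universe from a strict model of type theory.

\subsection*{Organization of the paper}
Section~\ref{sec:background} collects what we need about simplicial sets and locales, and Section~\ref{sec:soft} introduces soft Kan complexes.
Section~\ref{sec:unit} proves the constructive form of Milnor's theorem, from which we derive the two model structures and the Quillen equivalence in Sections~\ref{sec:soft-model} and~\ref{sec:equivalence}.
The last three sections are independent of each other.
They treat the comparison with Henry's model structure (Section~\ref{sec:dichotomy}), uniform Kan complexes (Section~\ref{sec:uniform}) and the universe (Section~\ref{sec:universe}).

\section{Background}
\label{sec:background}

We adopt the conventions of~\cite{gss}.
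A lifting property always comes with a function choosing the lifts, a weak equivalence comes with a witness, and a family of such maps comes with a family of witnesses.
All our proofs construct witnesses from witnesses.
We use the word \emph{merely} for the ordinary existential quantifier and disjunction.
Real numbers are Dedekind reals, so that if $a < b$ then every $x$ merely satisfies $x > a$ or $x < b$.

\begin{theorem}[\cite{henry,gss}] \label{thm:kq}
The category $\SSet$ has a proper cartesian model structure whose fibrations are the Kan fibrations and whose trivial fibrations are the maps with the right lifting property against the boundary inclusions.
A simplicial set is cofibrant if and only if degeneracy of its simplices is decidable, and a map between cofibrant objects is a cofibration if and only if it is a levelwise decidable inclusion.
\end{theorem}

Unless qualified, the terms \emph{weak equivalence}, \emph{cofibration} and \emph{trivial fibration} of simplicial sets refer to this model structure.
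The witnesses for a weak equivalence form a set: we may take them to be the trivial fibration structures on the second map of its functorial factorization into a trivial cofibration and a fibration.
We use freely the formal consequences of Theorem~\ref{thm:kq}, such as Ken Brown's lemma, the gluing lemma, 2-out-of-6 and the Reedy model structures.
We fix the functorial cofibrant replacement $\varepsilon \co QX \to X$ defined by Reedy induction, in terms of latching and matching objects, by
\begin{equation} \label{equ:Q}
(QX)_n = L_n QX \sqcup (X_n \times_{M_n X} M_n QX) \, .
\end{equation}
The map $\varepsilon$ is a trivial fibration.
By the \emph{fibres} of a map we mean its fibres over vertices.

\begin{lemma} \label{lem:fibrewise}
A map between Kan fibrations over $B$ is a weak equivalence if and only if it is a weak equivalence on all fibres.
\end{lemma}

\begin{proof}
Necessity is Ken Brown's lemma.
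For sufficiency, factor the map as a trivial cofibration followed by a Kan fibration $q$.
By necessity and 2-out-of-3, $q$ restricts to a trivial fibration over each vertex of $B$, so its fibres are weakly contractible.
By right properness, the pullback of $q$ along any simplex is then a weak equivalence, hence a trivial fibration.
So $q$ is a trivial fibration.
\end{proof}

For a Kan complex $Z$, we call a map $f$ a \emph{$Z$-equivalence} if $Z^{Qf}$ is a weak equivalence.
If $f$ has cofibrant domain and codomain, this just says that $Z^f$ is a weak equivalence.
The $Z$-equivalences contain the weak equivalences, satisfy 2-out-of-3 and are closed under retracts and coproducts.
By the usual Yoneda argument, a map $Y \to Y'$ of Kan complexes that is both a $Y$-equivalence and a $Y'$-equivalence is a weak equivalence.
We need the diagonal lemma without any cofibrancy hypothesis.

\begin{lemma} \label{lem:diagonal}
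If a map of bisimplicial sets is a levelwise weak equivalence (respectively, a levelwise $Z$-equivalence) in one of the two directions, then its diagonal is a weak equivalence (respectively, a $Z$-equivalence).
\end{lemma}

\begin{proof}
The left adjoint of $\diag$ sends $\partial\Delta^n \to \Delta^n$ to the inclusion, into the representable bisimplicial set on $([n],[n])$, of the pairs of operators that are not jointly surjective~\cite[Chapter~IV, Section~3]{gj}.
This is a finite composite of pushouts of boundary inclusions of bisimplices.
Hence $\diag$ sends Reedy trivial fibrations to trivial fibrations, and we may assume that the domain and codomain are Reedy cofibrant.
Now $\diag B = \int^k B_k \times \Delta^k$ is a left Quillen functor of $B$.
Moreover $Z^{\diag B} = \Tot(Z^{B_\bullet})$, and $Z^{B_\bullet}$ is Reedy fibrant if $B$ is Reedy cofibrant.
Both claims follow by Ken Brown's lemma.
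\end{proof}

We write $\Loc$ for the complete and cocomplete category of locales, $I$ for the localic unit interval, and $\nabla^n \subseteq I^n$ for the localic simplex defined by $x_1 \geq \dots \geq x_n$.
Its vertex $e_j$ has its first $j$ coordinates equal to $1$ and the others equal to $0$.
We give $\nabla^n$ the maximum metric $d$.
The following facts of constructive locale theory are standard~\cite{fg,hyland,elephant}.
\begin{enumerate}[({L}1)]
\item The locales $\nabla^n$ and $[0,\infty)$ are locally compact, hence exponentiable, so products with them preserve colimits.
Restriction to an open sublocale also preserves colimits.
\item Maps can be pasted along finite closed covers, and such covers are stable under pullback.
In particular, piecewise linear formulas define maps of locales.
\item The locale $\nabla^n$ is compact, and every map from it to a discrete locale is constant.
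A map $\nabla^n \to \R$ is uniformly continuous on rational points, and it factors through $(0,\infty)$ if and only if its infimum over the rational points is positive.
\end{enumerate}
Formulas that mention points of a locale are to be read in terms of generalized points.

The cosimplicial locale $\nabla^\bullet$ induces an adjunction $|{-}| \dashv \Sing$ between $\SSet$ and $\Loc$, with unit $\eta$.
By (L3), $\Sing$ preserves coproducts.
By (L1) and (L2), we have $|K \times \Delta^n| \cong |K| \times \nabla^n$.
Hence $\Map(|K|,T) \cong (\Sing T)^K$, where $\Map(S,T)_n = \Loc(S \times \nabla^n, T)$, and both adjoints preserve homotopy equivalences.

A \emph{Hurewicz fibration} is a map $E \to B$ of locales equipped with a section of $E^I \to E \times_B B^I$.
The realization of a horn inclusion is piecewise linearly isomorphic to $\nabla^{n-1} \times \{0\} \to \nabla^{n-1} \times I$, so $\Sing$ sends Hurewicz fibrations to Kan fibrations.
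In particular, $\Sing T$ is a Kan complex for every locale $T$.

\begin{lemma} \label{lem:yoneda}
Let $f \co A \to B$ be a map of cofibrant simplicial sets that is a $(\Sing T)$-equivalence for all locales $T$, for example a weak equivalence.
Then $|f|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $\Map(|B|,T) \to \Map(|A|,T)$ is a weak equivalence of Kan complexes.
Taking $T = |A|$ gives $g \co |B| \to |A|$ with $g|f| \sim \id$.
Then $|f|g|f| \sim |f|$, and taking $T = |B|$ gives $|f|g \sim \id$.
\end{proof}

\section{Soft Kan complexes}
\label{sec:soft}

This section introduces the descent condition and shows that singular complexes satisfy it.

\begin{definition} \label{def:soft} \leavevmode
\begin{enumerate}[(i)]
\item A \emph{real cover} is a sequence $t = (t_m)_{m \in \N}$ of real numbers such that merely $t_m > 0$ for some $m$.
We let $M_t = \{ m \in \N \mid t_m > 0 \}$ and write $C_t$ for the nerve of the ordered set $M_t$.
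\item A Kan complex $Z$ is \emph{soft} if $Z \to Z^{C_t}$ is a weak equivalence for every real cover $t$.
\item A map is a \emph{soft equivalence} if it is a $Z$-equivalence for every soft Kan complex $Z$.
\end{enumerate}
\end{definition}

The simplicial set $C_t$ is cofibrant.
Given an element $m \in M_t$, it is simplicially contractible, by the natural transformations $\id \leq \max(-,m) \geq m$.
The content of the definition is that, by our conventions, the witness for softness must be a function of $t$ alone.
Softness is invariant under weak equivalences of Kan complexes and passes to retracts.
A soft equivalence between soft Kan complexes is a weak equivalence.

Replacing $t_m$ by $2^{-m} \min(1, \max(0,t_m))$ does not change $M_t$.
After this replacement we say that $t$ is \emph{normalized}.
The supremum of a normalized real cover exists and is positive.

\begin{example}
For $x \in \R$, the sequence $t = (1-x, x, 0, 0, \ldots)$ is a real cover, and $C_t \subseteq \Delta^1$ is the simplicial set described in the introduction.
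\end{example}

For a Kan fibration $E \to B$ and a real cover $t$, we let $E^{[t]} = E^{C_t} \times_{B^{C_t}} B$.
This is a Kan fibration over $B$, and it receives a map from $E$.

\begin{lemma} \label{lem:closure}
Let $p \co E \to B$ be a Kan fibration.
\begin{enumerate}[(i)]
\item The fibres of $p$ are soft if and only if $E \to E^{[t]}$ is a weak equivalence for all $t$.
\item If $B$ is a soft Kan complex, then $E$ is soft if and only if the fibres of $p$ are soft.
\item If $B$ is cofibrant and the fibres of $p$ are soft, then the simplicial set $\Gamma(B,E)$ of sections of $p$ is a soft Kan complex.
\end{enumerate}
\end{lemma}

\begin{proof}
On fibres, $E \to E^{[t]}$ is $E_b \to E_b^{C_t}$, so (i) follows from Lemma~\ref{lem:fibrewise}.
If $B$ is soft, then $E^{[t]} \to E^{C_t}$ is a weak equivalence by right properness, which gives (ii).
For (iii), note that $\Gamma(B,-)$ is a right Quillen functor on $\SSet_{/B}$ and that $\Gamma(B,E)^{C_t} \cong \Gamma(B,E^{[t]})$.
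\end{proof}

\begin{proposition} \label{prop:sing-soft}
For every locale $T$, the Kan complex $\Sing T$ is soft.
\end{proposition}

\begin{proof}
Since $(\Sing T)^{C_t} \cong \Map(|C_t|,T)$, it suffices to construct a contraction of $|C_t|$ from $t$.
We may assume that $t$ is normalized, with supremum $\tau$.
Let $v_m = \max(0, t_m - \tau/2)$.
We have $v_m = 0$ as soon as $2^{-m} < \tau/2$, and each of the finitely many earlier $m$ merely satisfies $t_m > 0$ or $t_m < \tau/2$.
So there merely is a finite set $S_0 \subseteq M_t$ outside which $v$ vanishes.
The sum of the $v_m$ is positive, and we let $w$ be the result of dividing $v$ by it.

The locale $|C_t|$ is the colimit of the simplices $\nabla^S$ spanned by the inhabited finite sets $S \subseteq M_t$.
In barycentric coordinates, consider the maps
\[
\nabla^S \times I \to \nabla^{S \cup S_0} \to |C_t| \, , \qquad (u,s) \mapsto (1-s)u + sw \, .
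\]
Neither they nor the point $w$ of $|C_t|$ depend on $S_0$, so no choice is involved in their definition.
They are compatible as $S$ varies, and by (L1) they define a homotopy from the identity to the constant map at~$w$.
\end{proof}

\section{The unit of the realization adjunction}
\label{sec:unit}

Our aim in this section is to show that $\eta_X$ is a soft equivalence for cofibrant $X$, and remains one after pullback along a Kan fibration.
The proof has three steps: a Mayer--Vietoris principle, a theorem on small simplices, and excision for double mapping cylinders.
The main difficulty is that we can choose neither a Lebesgue number for a singular simplex nor a member of a cover containing a small simplex.
In both cases we use all choices at once, after observing that they form a set of the form $M_t$.

Until Theorem~\ref{thm:unit}, we fix a locale $T_*$, a Kan fibration $p \co E \to \Sing T_*$ and a soft Kan complex~$Z$.
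We write $\W$ for the class of maps of simplicial sets over $\Sing T_*$ whose pullback along $p$ is a $Z$-equivalence.
It satisfies 2-out-of-3, is closed under coproducts and, by right properness, contains the weak equivalences.

A \emph{real cover of a simplicial set} $A$ is a sequence of simplicial subsets $A^m \subseteq A$, together with a function assigning to each simplex $a$ a real cover $t(a)$ such that $a \in A^m$ if and only if $t_m(a) > 0$.
For an inhabited finite set $S \subseteq \N$, we let $A^S = \bigcap_{m \in S} A^m$.

\begin{lemma} \label{lem:mv}
Let $f \co A \to B$ be a map over $\Sing T_*$, and let $A$ and $B$ have real covers with $f(A^m) \subseteq B^m$ for all $m$.
If all the maps $A^S \to B^S$ are in $\W$, then so is $f$.
\end{lemma}

\begin{proof}
Real covers and their intersections pull back along $p$, so it suffices to prove the statement for $Z$-equivalences.
Let $\check{C}(A)$ be the bisimplicial set whose $(n,k)$-simplices consist of $a \in A_n$ and elements $m_0 \leq \dots \leq m_k$ of $M_{t(a)}$.
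For fixed $n$, its projection to $A$ is the coproduct over $a \in A_n$ of the maps $C_{t(a)} \to 1$, which are $Z$-equivalences since $Z$ is soft.
By Lemma~\ref{lem:diagonal}, the map $\diag \check{C}(A) \to A$ is a $Z$-equivalence, and likewise for $B$.
For fixed $k$, the map $\check{C}(A) \to \check{C}(B)$ is a coproduct of maps of the form $A^S \to B^S$.
So its diagonal is a $Z$-equivalence, and we conclude by 2-out-of-3.
\end{proof}

\begin{lemma} \label{lem:small}
Let $T$ be a locale over $T_*$ and let $h \co T \to I$ be a map.
Consider the open sublocales $U_0 = \{h < 1\}$ and $U_1 = \{h > 0\}$.
Then the inclusion $\Sing U_0 \cup \Sing U_1 \to \Sing T$ is in $\W$.
\end{lemma}

\begin{proof}
Order the rational points of $\nabla^n$ coordinatewise, so that $e_0 \leq \dots \leq e_n$.
A chain $q_0 \leq \dots \leq q_k$ of rational points spans the affine map
\[
\langle q_0, \ldots, q_k \rangle \co \nabla^k \to \nabla^n \, , \qquad y \mapsto q_0 + \sum_{j=1}^k y_j (q_j - q_{j-1}) \, .
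\]
The vectors $q_j - q_{j-1}$ have non-negative coordinates and sum to $q_k - q_0$.
Hence this map is Lipschitz with constant $d(q_0,q_k) \leq 1$.
All simplicial operators are of this form.

For $\sigma \co \nabla^n \to T$ and $N \in \N$, let
\[
\omega_N(\sigma) = \sup \big\{ \, |h\sigma(q) - h\sigma(q')| \ \big| \ q, q' \text{ rational}, \ d(q,q') \leq 2^{-N} \big\} \, .
\]
This is a real number, by uniform continuity and approximation on dyadic grids.
Let $F^N$ consist of the singular simplices with $\omega_N(\sigma) < 1$.
It is closed under precomposition with the maps $\langle q_0, \ldots, q_k \rangle$, so it is a simplicial subset of $\Sing T$.
We have $F^N \subseteq F^{N+1}$.
By uniform continuity, the $F^N$ form a real cover of $\Sing T$, with $t_N(\sigma) = 1 - \omega_N(\sigma)$.
Also, $\omega_0(\sigma) = \sup h\sigma - \inf h\sigma$ is less than $1$ if and only if $\sup h\sigma < 1$ or $\inf h\sigma > 0$.
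So $F^0 = \Sing U_0 \cup \Sing U_1$ by (L3).

We claim that each inclusion $i \co F^N \to F^{N+1}$ is a weak equivalence.
For this we use the edgewise subdivision $\esd A$ of a simplicial set $A$~\cite{bhm}, which is the diagonal of the bisimplicial set $([k],[l]) \mapsto A([k] * [l])$.
Restriction to the second factor of the join gives a natural map $\lambda \co \esd A \to A$.
For fixed $l$, the augmented simplicial set $A([\bullet] * [l]) \to A_l$ has an extra degeneracy.
So $\lambda$ is a weak equivalence by Lemma~\ref{lem:diagonal}.

A $k$-simplex of $\esd \Sing T$ is a map $\sigma \co \nabla^{2k+1} \to T$.
For $0 \leq j \leq k$, let $b_j = e_{k+1+j}$ and $a_j = (e_j + b_j)/2$.
Both sequences are increasing and $a_j \leq b_j$.
Define a homotopy $H \co \esd \Sing T \times \Delta^1 \to \Sing T$ by
\[
H(\sigma, \beta) = \sigma \circ \langle a_0, \ldots, a_{j-1}, b_j, \ldots, b_k \rangle \, ,
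\]
where $\beta \co [k] \to [1]$ takes the value $0$ exactly $j$ times.
This is simplicial because, for an operator $\alpha$, the affine map induced by $\alpha * \alpha$ sends $a_j$ to $a_{\alpha(j)}$ and $b_j$ to $b_{\alpha(j)}$.
It restricts to a homotopy $\esd F^N \times \Delta^1 \to F^N$ for each $N$.
One of its ends is $\lambda$, and the other is $s(\sigma) = \sigma \circ \langle a_0, \ldots, a_k \rangle$.

The vectors $e_k - e_0$ and $b_k - b_0$ have disjoint supports, so $d(a_0,a_k) \leq 1/2$.
Therefore $s$ maps $\esd F^{N+1}$ into $F^N$, and we have a sequence
\[
\esd F^N \xrightarrow{\ \esd i\ } \esd F^{N+1} \xrightarrow{\ s\ } F^N \xrightarrow{\ i\ } F^{N+1} \, .
\]
Both composites of two consecutive maps are homotopic to instances of $\lambda$.
The claim follows by 2-out-of-6.

Finally, apply Lemma~\ref{lem:mv} to $F^0 \to \Sing T$, with the constant real cover on $F^0$ and the real cover $(F^N)$ on $\Sing T$.
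The maps on intersections are the weak equivalences $F^0 \to F^{\min S}$.
\end{proof}

For a span of locales $T_1 \leftarrow T_0 \to T_2$, we write $\Cyl(T_\bullet)$ for the double mapping cylinder, obtained by gluing the ends of $T_0 \times I$ to $T_1$ and $T_2$.
For a span of simplicial sets, we define $\Cyl(A_\bullet)$ in the same way, using a path $J$ of two edges in place of $I$.
We identify $|J|$ with $I$ so that the middle vertex is $1/2$.
A map of spans $A_\bullet \to \Sing T_\bullet$ then induces a map $\Cyl(A_\bullet) \to \Sing \Cyl(T_\bullet)$.

\begin{lemma} \label{lem:excision}
Let $T_\bullet$ be a span of locales over $T_*$, and let $A_\bullet \to \Sing T_\bullet$ be a map of spans whose three components are in $\W$.
Then $\Cyl(A_\bullet) \to \Sing \Cyl(T_\bullet)$ is in $\W$.
\end{lemma}

\begin{proof}
Let $h \co \Cyl(T_\bullet) \to I$ be the cylinder coordinate, and define $U_0$ and $U_1$ as in Lemma~\ref{lem:small}.
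By~(L1), these are half-open mapping cylinders, and the inclusions
\[
T_1 \to U_0 \, , \qquad T_2 \to U_1 \, , \qquad T_0 \times \{1/2\} \to U_0 \wedge U_1
\]
are homotopy equivalences.
The two edges of $J$ determine decidable simplicial subsets $A'$ and $A''$ covering $\Cyl(A_\bullet)$.
The inclusions $A_1 \to A'$ and $A_2 \to A''$ are homotopy equivalences, and $A' \cap A'' = A_0$.
By 2-out-of-3, the maps
\[
A' \to \Sing U_0 \, , \qquad A'' \to \Sing U_1 \, , \qquad A' \cap A'' \to \Sing U_0 \cap \Sing U_1
\]
are in $\W$.
The pair $(A',A'')$, followed by empty sets, is a real cover of $\Cyl(A_\bullet)$ by decidability.
The pair $(\Sing U_0, \Sing U_1)$ is a real cover of its union, with $t(\sigma) = (1 - \sup h\sigma, \inf h\sigma, 0, \ldots)$.
So $\Cyl(A_\bullet) \to \Sing U_0 \cup \Sing U_1$ is in $\W$ by Lemma~\ref{lem:mv}, and we conclude by Lemma~\ref{lem:small}.
\end{proof}

\begin{theorem} \label{thm:unit}
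Let $X$ be a cofibrant simplicial set.
Then the pullback of $\eta_X \co X \to \Sing|X|$ along any Kan fibration is a soft equivalence.
In particular, $\eta_X$ is a soft equivalence.
\end{theorem}

\begin{proof}
Let $T_* = |X|$, and fix $p$ and $Z$ as above.
Call a cofibrant simplicial set $A$ over $X$ \emph{good} if $\eta_A \in \W$.
We have to show that $X$ is good.

By Lemma~\ref{lem:yoneda}, goodness is invariant under weak equivalences over $X$.
Since $\eta_{\Delta^0}$ is invertible, every simplex $\Delta^n \to X$ is good.
Coproducts of good objects are good, since both adjoints preserve coproducts.
Since $|\Cyl(A_\bullet)| \cong \Cyl(|A_\bullet|)$, Lemma~\ref{lem:excision} shows that the double mapping cylinder of a span of good objects is good.
Hence so is the pushout of such a span if one of its legs is a cofibration.

We now show by induction on $n \geq -1$ that $\sk_n A$ is good whenever $A$ is $X$ or a simplex of $X$.
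For $n = -1$ it is the empty coproduct.
For $n \geq 0$, since $A$ is cofibrant, $\sk_n A$ is obtained from $\sk_{n-1} A$ by a pushout of a coproduct of inclusions $\partial\Delta^n \to \Delta^n$.
Here $\partial \Delta^n = \sk_{n-1} \Delta^n$, so the inductive hypothesis applies to it as well.

It follows that $Y = \coprod_n \sk_n X$ is good.
The mapping telescope of the skeleta is the double mapping cylinder of the span $Y \leftarrow Y \sqcup Y \to Y$ whose legs are $(\id,\id)$ and $(\id,\mathrm{shift})$, so it is good.
Its projection to $X$ is a weak equivalence, since the skeleta form a sequence of cofibrations between cofibrant objects.
\end{proof}

\begin{corollary} \label{cor:unit} \leavevmode
\begin{enumerate}[(i)]
\item A map $f$ is a soft equivalence if and only if $|Qf|$ is a homotopy equivalence.
\item A Kan complex $Y$ is soft if and only if $\eta \co QY \to \Sing|QY|$ is a weak equivalence.
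\end{enumerate}
\end{corollary}

\begin{proof}
For (i), necessity follows from Proposition~\ref{prop:sing-soft} and Lemma~\ref{lem:yoneda}, and sufficiency from Theorem~\ref{thm:unit} and 2-out-of-3.
For (ii), $\eta$ is a soft equivalence with soft codomain, so it is a weak equivalence exactly when its domain is soft.
\end{proof}

\section{The soft model structure}
\label{sec:soft-model}

We now use Theorem~\ref{thm:unit} to localize the model structure of Theorem~\ref{thm:kq}.
No transfinite construction is needed, since the singular complex already supplies the fibrant replacements.
Call a map \emph{stable} if its pullback along every Kan fibration is a soft equivalence.
By right properness these pullbacks represent all homotopy base changes, so stability is invariant under weak equivalences of arrows.

\begin{lemma} \label{lem:replacement}
Every simplicial set $Y$ admits a stable cofibration $r_Y \co Y \to \widehat{Y}$ into a soft Kan complex.
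\end{lemma}

\begin{proof}
Factor $\eta_{QY}$ as a cofibration $QY \to R$ followed by a trivial fibration, so that $R$ is a soft Kan complex.
Let $\widehat{Y}$ be a fibrant replacement, by a trivial cofibration, of the pushout $Y \sqcup_{QY} R$.
By left properness, $R \to \widehat{Y}$ is a weak equivalence.
So $\widehat{Y}$ is soft, and $r_Y$ is weakly equivalent as an arrow to $\eta_{QY}$, which is stable by Theorem~\ref{thm:unit}.
\end{proof}

\begin{lemma} \label{lem:lifting}
A cofibration $i \co A \to B$ that is a soft equivalence has the left lifting property against every Kan fibration $q \co E \to D$ between soft Kan complexes.
\end{lemma}

\begin{proof}
If $A$ and $B$ are cofibrant, then $E^i$ and $D^i$ are trivial fibrations.
So the Kan fibration $E^B \to E^A \times_{D^A} D^B$ is trivial, which gives the lifts.

In general, factor $QA \to B$ as a cofibration $QA \to B'$ followed by a trivial fibration, and let $P = A \sqcup_{QA} B'$.
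Then $A \to P$ lifts against $q$ by the first case, and $P \to B$ is a weak equivalence by left properness.
Factor the latter as a trivial cofibration $P \to P'$ followed by a trivial fibration.
By the retract argument, $i$ is a retract of $A \to P'$, which lifts against $q$.
\end{proof}

A \emph{soft fibration} is a map with the right lifting property against the cofibrations that are soft equivalences.

\begin{theorem} \label{thm:soft-model}
The cofibrations, soft equivalences and soft fibrations form a proper model structure on $\SSet$.
Its fibrant objects are the soft Kan complexes.
\end{theorem}

\begin{proof}
Closure under retracts and 2-out-of-3 are clear.
A trivial fibration is a soft fibration and a soft equivalence.
Conversely, a map with both of these properties factors as a cofibration followed by a trivial fibration, where the first map is a soft equivalence, and so it is a retract of the second.
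This gives one of the two weak factorization systems.

For the other, it remains to factor a map $f \co X \to Y$.
By Lemma~\ref{lem:lifting}, $r_Y f$ extends along $r_X$ to a map $\widehat{X} \to \widehat{Y}$.
Factor this as a trivial cofibration $\widehat{X} \to E$ followed by a Kan fibration, so that $E$ is a soft Kan complex, and let $P = Y \times_{\widehat{Y}} E$.
By Lemma~\ref{lem:lifting}, $P \to Y$ is a soft fibration.
Since $r_Y$ is stable, $P \to E$ is a soft equivalence, and hence so is $X \to P$.
Factoring the latter as a cofibration $X \to P'$ followed by a trivial fibration $P' \to P$ gives the required factorization $X \to P' \to Y$.

Soft Kan complexes are fibrant by Lemma~\ref{lem:lifting}, and a fibrant object $Y$ is a retract of $\widehat{Y}$.
A pushout along a cofibration is a homotopy pushout for the model structure of Theorem~\ref{thm:kq}, so $Z^{Q(-)}$ sends it to a homotopy pullback.
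This proves left properness.

For right properness, let $u \co A \to Y$ be a soft equivalence and $f \co X \to Y$ a soft fibration.
In the notation above, $X$ is a retract of $P'$ over $Y$, so it suffices to show that $u^*P \to P$ is a soft equivalence.
The map $r_Y u$ extends along $r_A$ to a soft equivalence $\widehat{A} \to \widehat{Y}$, which is a weak equivalence.
Hence $r_Y u$ is stable.
So $u^*P \to E$ and $P \to E$ are both soft equivalences, and we conclude by 2-out-of-3.
\end{proof}

We call this the \emph{soft model structure}.
By Corollary~\ref{cor:unit}, its weak equivalences are the maps whose derived realization is a homotopy equivalence.

\section{The Quillen equivalence}
\label{sec:equivalence}

In this section we construct the model structure on locales and prove the main theorem.
We call a map $f$ of locales a \emph{weak equivalence} if $\Sing f$ is one.
By Proposition~\ref{prop:sing-soft}, it is equivalent to ask that $\Sing f$ be a soft equivalence.
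A \emph{cofibration} of locales is a map with the left lifting property against the Hurewicz fibrations that are weak equivalences.
By adjointness, realization preserves cofibrations.
The next two lemmas replace the small object argument.

\begin{lemma} \label{lem:moore}
Every map $f \co S \to T$ of locales factors as $f = qj$, where $q$ is a Hurewicz fibration and $j$ is a homotopy equivalence with the left lifting property against all Hurewicz fibrations.
\end{lemma}

\begin{proof}
Let $H = [0,\infty)$.
Let $P$ be the sublocale of $S \times T^H \times H$ of those $x = (s,\gamma,\ell)$ that satisfy $\gamma(0) = f(s)$ and $\gamma = \gamma(\min(-,\ell))$.
Let $j(s)$ be the constant path of length $0$, and let $q(x) = \gamma(\ell)$.
For $\theta \in H$, write $x|_\theta = (s, \gamma(\min(-,\theta)), \min(\ell,\theta))$.
The homotopy $(x,r) \mapsto x|_{r\ell}$ shows that $j$ is a homotopy equivalence.

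Given $x$ and a path $\delta \in T^I$ starting at $q(x)$, we lift $\delta$ to the path $r \mapsto (s, \gamma_r, \ell + r)$, where
\[
\gamma_r(\theta) = \gamma(\theta) \ \text{ for } \theta \leq \ell \, , \qquad \gamma_r(\theta) = \delta(\min(\theta - \ell, r)) \ \text{ for } \theta \geq \ell \, .
\]
This is well defined by (L2), and it makes $q$ a Hurewicz fibration.

Now let $p \co E \to B$ be a Hurewicz fibration, and let $a \co S \to E$ and $b \co P \to B$ satisfy $pa = bj$.
The map $G \co P \times H \to B$ given by $G(x,\theta) = b(x|_\theta)$ satisfies $G(x,0) = pa(s)$.
Lifting it successively over the intervals $[n,n+1]$ and pasting, first over each $[0,n]$ and then along the open cover of $H$ by the intervals $[0,n)$, we obtain a lift $\widetilde{G} \co P \times H \to E$ with $\widetilde{G}(x,0) = a(s)$.
Then $x \mapsto \widetilde{G}(x,\ell)$ is a diagonal filler.
\end{proof}

\begin{lemma} \label{lem:approximation}
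Every map $f \co S \to T$ of locales factors as a cofibration followed by a weak equivalence.
\end{lemma}

\begin{proof}
Let $A_0 = A_1 = Q \Sing S$ and $A_2 = Q \Sing T$, regarded as a span with legs the identity and $Q \Sing f$.
Let $S'$ be the double mapping cylinder of the span of locales $S \leftarrow |A_0| \to |A_2|$, whose left leg is the transpose of $\varepsilon$.
The maps $f$ and $|A_2| \to T$ induce a factorization $S \to S' \to T$ of $f$.
Its first map is a pushout of the realization of the cofibration $A_1 \to \Cyl(A_\bullet)$, so it is a cofibration.

The maps $\varepsilon \co A_1 \to \Sing S$, $\eta_{A_0}$ and $\eta_{A_2}$ form a map of spans, and they are soft equivalences by Theorem~\ref{thm:unit}.
By Lemma~\ref{lem:excision}, with $T_* = 1$ and $p$ the identity, the middle map in
\[
A_2 \to \Cyl(A_\bullet) \to \Sing S' \to \Sing T
\]
is a soft equivalence.
The first map is a homotopy equivalence, and the composite is $\varepsilon$.
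So the last map is a soft equivalence.
\end{proof}

\begin{theorem} \label{thm:main}
The cofibrations, weak equivalences and Hurewicz fibrations form a model structure on $\Loc$ in which every object is fibrant.
The adjunction
\[
|{-}| \co \SSet \rightleftarrows \Loc \ \colon \Sing
\]
is a Quillen equivalence between the soft model structure and this one.
\end{theorem}

\begin{proof}
Closure under retracts and 2-out-of-3 are clear.
Lemma~\ref{lem:moore} factors a map as a cofibration that is a weak equivalence, followed by a fibration.
Applying it to the second map given by Lemma~\ref{lem:approximation}, we obtain the other factorization.
One lifting axiom holds by definition.
For the other, let $i$ be a cofibration and a weak equivalence, and write $i = qj$ as in Lemma~\ref{lem:moore}.
Then $q$ is a weak equivalence, so $i$ is a retract of $j$ and lifts against all fibrations.

The functor $\Sing$ sends a Hurewicz fibration to a Kan fibration between soft Kan complexes, which is a soft fibration by Lemma~\ref{lem:lifting}.
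It also preserves and reflects weak equivalences.
So the adjunction is a Quillen adjunction, and it is a Quillen equivalence because its unit at a cofibrant object is a soft equivalence, by Theorem~\ref{thm:unit}.
\end{proof}

The equivalence can be stated in terms of actual continuous maps and homotopies.
Say that a locale is \emph{of CW type} if it is homotopy equivalent to the realization of a cofibrant simplicial set.

\begin{corollary} \label{cor:cw}
Let $X$ be cofibrant and let $Y$ be a cofibrant soft Kan complex.
Then realization $Y^X \to \Map(|X|,|Y|)$ is a weak equivalence.
Every locale of CW type is homotopy equivalent to the realization of a cofibrant soft Kan complex.
\end{corollary}

\begin{proof}
The map is $(\eta_Y)^X$, and $\eta_Y$ is a weak equivalence of Kan complexes.
For cofibrant $X$, the map $|r_X| \co |X| \to |\widehat{X}|$ is a homotopy equivalence by Proposition~\ref{prop:sing-soft} and Lemma~\ref{lem:yoneda}.
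\end{proof}

\section{Comparison with the Kan--Quillen model structure}
\label{sec:dichotomy}

We determine exactly when the passage to soft Kan complexes is unnecessary.
Say that the continuum is \emph{decomposable} if there is a function $\R \to \{0,1\}$ taking different values at $0$ and $1$.
Such a function amounts to a choice of true alternative in $x > 0 \vee x < 1$ for all $x$, an operation of the kind studied in~\cite{booij}.

\begin{theorem} \label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}[(i)]
\item the soft model structure coincides with the model structure of Theorem~\ref{thm:kq},
\item $\eta_X$ is a weak equivalence for every cofibrant $X$,
\item $\eta_X$ is a weak equivalence for the circle $X = \Delta^1 \sqcup_{\partial\Delta^1} \Delta^1$,
\item the continuum is decomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:unit} shows that (i) implies (ii), which implies (iii).

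Assume (iii), and let $X \to RX$ be a trivial cofibration into a Kan complex.
By Lemma~\ref{lem:yoneda}, $\eta_{RX}$ is a weak equivalence, so $RX$ is soft.
Write $e_+$ and $e_-$ for the two edges of $X$.
The map from $X$ to the nerve of the group $\mathbb{Z}/2$ that sends $e_+$ to $0$ and $e_-$ to $1$ extends to a map $w$ on $RX$.

For a pair of reals $z = (x,y)$ with $|x| + |y| = 1$, consider the real cover $t(z) = (1+y, 1-y, 0, \ldots)$.
If both $0$ and $1$ belong to $M_{t(z)}$, then $|x| > 0$, so $x$ has a well-defined sign.
We may therefore define $u_z \co C_{t(z)} \to X$ as the identity on vertices, sending the edge from $0$ to $1$, when it is present, to $e_{\operatorname{sign} x}$.
Softness of $RX$ provides, as a function of $z$, a homotopy in $RX$ from a constant map to $u_z$.
Applying $w$, we obtain elements $a(z)$ and $b(z)$ of $\mathbb{Z}/2$, defined when $y > -1$ and $y < 1$ respectively, such that
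\[
a(z) + b(z) = w(e_{\operatorname{sign} x})
\]
when both are defined.
This sum is $0$ at $(1,0)$ and $1$ at $(-1,0)$.
So one of $a$ and $b$ takes different values at these two points, and we can decide which.
Now $a$ is defined on the arc $y = 1 - |x|$ and $b$ on the arc $y = |x| - 1$.
Parametrizing the relevant arc by $x = \max(-1,\min(1,2r-1))$, for $r \in \R$, gives (iv).

Assume (iv), and let $D \co \R \to \{0,1\}$ satisfy $D(0) = 0$ and $D(1) = 1$.
Define
\[
\ell(x) = D(\max(0,\min(1,3x-1))) \, .
\]
If $x > 2/3$, then $\ell(x) = 1$.
If $\ell(x) = 1$, then $x > 0$, since merely $x > 0$ or $x < 1/3$.
Let $t$ be a normalized real cover with supremum $\tau$.
The decidable condition $\ell(t_m/\tau) = 1$ merely holds for some $m$, and the least such $m$ is an element of $M_t$ that is a function of $t$.
So all $C_t$ are simplicially contractible and all Kan complexes are soft.
Hence the soft equivalences are the weak equivalences, which is~(i).
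\end{proof}

\begin{corollary}
The conditions of Theorem~\ref{thm:dichotomy} follow from excluded middle, but they are not provable in IZF.
\end{corollary}

\begin{proof}
The first claim is clear from (iv).
For the second, consider the Heyting-valued model of IZF over the opens of the real line~\cite{grayson}, in which the reals over an open set are the continuous real functions on it.
Suppose that $D$ as in (iv) is given over an open interval.
Let $x$ be a continuous function on the interval that is $0$ near one end and $1$ near the other.
Then $D(x)$, $D(0)$ and $D(1)$ are locally constant, hence constant.
But $D(x)$ agrees with $D(0)$ near one end and with $D(1)$ near the other, a contradiction.
\end{proof}

\section{Uniform Kan complexes}
\label{sec:uniform}

We now turn to the uniform Kan complexes of~\cite{gs}, taken with respect to the category of all monomorphisms and pullback squares.
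Such a complex $Z$ has chosen extensions along the pushout products $\delta^k \hattimes i$, where $\delta^k \co \{k\} \to \Delta^1$ is an endpoint inclusion and $i$ is any monomorphism.
We use only the following consequence, which is established in~\cite{gs}:
\begin{equation} \label{equ:uniform}
\text{for every monomorphism } i \co A \to B \text{, the map } Z^B \to Z^A \text{ is a Kan fibration.}
\end{equation}
To see this directly, recall that a horn inclusion $j$ is a retract of $\delta^k \hattimes j$ for some $k$~\cite[Chapter~IV, Section~2]{gz}, so that $j \hattimes i$ is a retract of $\delta^k \hattimes (j \hattimes i)$.
What matters below is that $i$ need not be decidable.

\begin{proposition} \label{prop:uniform-soft}
Every uniform Kan complex $Z$ is soft.
\end{proposition}

\begin{proof}
Let $t$ be a real cover, let $M_n = \{ m \in M_t \mid m < n \}$, and write $C_n$ and $C_n^+$ for the nerves of $M_n$ and $M_n \cup \{n\}$.
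Let $P_n$ and $R_n$ be the subobjects of the terminal simplicial set given by the propositions that $M_n$ is inhabited and that $n \in M_t$, respectively.
Since unions of subobjects are pushouts, we have
\[
C_{n+1} = C_n \sqcup_{R_n \times C_n} (R_n \times C_n^+) \, , \qquad P_{n+1} = P_n \sqcup_{R_n \times P_n} R_n \, .
\]
By~\eqref{equ:uniform}, the functor $Z^{(-)}$ sends both pushouts to pullbacks of Kan complexes along Kan fibrations.

We show by induction that $Z^{P_n} \to Z^{C_n}$ is a weak equivalence.
For $n = 0$ it is an isomorphism.
If it is a weak equivalence for $n$, then so is $Z^{R_n \times P_n} \to Z^{R_n \times C_n}$, because $R_n$ is cofibrant.
The map $R_n \times C_n^+ \to R_n$ is a simplicial homotopy equivalence, because $M_n \cup \{n\}$ has a greatest element.
The dual of the gluing lemma gives the claim for $n+1$.

The union of the $C_n$ is $C_t$ and, since $M_t$ is inhabited, the union of the $P_n$ is $1$.
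So $Z \to Z^{C_t}$ is the limit of a levelwise weak equivalence between towers of Kan complexes, whose transition maps are Kan fibrations by~\eqref{equ:uniform}.
It is therefore a weak equivalence.
\end{proof}

Uniform Kan complexes need not be cofibrant, and in~\cite{gs} mapping spaces are formed without cofibrant replacement.
The next lemma shows that these mapping spaces agree with the derived ones.

\begin{lemma} \label{lem:uniform-cofibrant}
For every simplicial set $X$ and uniform Kan complex $Z$, the map $Z^X \to Z^{QX}$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $B_n$ be the nerve of the category of triples $(c, \alpha, x)$ with $c \in \Delta$, $\alpha \co [n] \to c$ and $x \in X(c)$.
A morphism to $(c',\alpha',x')$ is a map $u \co c \to c'$ with $u\alpha = \alpha'$ and $x = x'u$.
The functor $(c,\alpha,x) \mapsto x\alpha$ to the discrete category $X_n$ has the left adjoint $x \mapsto ([n],\id,x)$.
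So we have a map of bisimplicial sets whose components $B_n \to X_n$ are simplicial homotopy equivalences.
By Lemma~\ref{lem:diagonal}, $\diag B \to X$ is a weak equivalence.

An $n$-simplex of $\diag B$ consists of a chain $[n] \to c_0 \to \dots \to c_n$ in $\Delta$ and an element of $X(c_n)$.
It is degenerate exactly when, for some $i$, the first map identifies $i$ and $i+1$ and $c_i \to c_{i+1}$ is an identity.
So $\diag B$ is cofibrant, and $\diag B \to X$ lifts to a weak equivalence $\diag B \to QX$ of cofibrant objects.
It thus suffices to show that $Z^X \to Z^{\diag B}$ is a weak equivalence.

This map is the totalization of the levelwise homotopy equivalence $Z^{X_\bullet} \to Z^{B_\bullet}$.
Spans of surjections in $\Delta$ have pushouts that are sent to pullbacks by every simplicial set, a fact witnessed by finitely many identities in $\Delta$ (see~\cite{bergner-rezk}).
Hence the latching maps of $X_\bullet$ and $B_\bullet$ are monomorphisms.
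By~\eqref{equ:uniform}, both cosimplicial objects are Reedy fibrant, and the claim follows.
\end{proof}

\begin{theorem} \label{thm:uniform}
Let $X$ be a simplicial set and $Y$ a uniform Kan complex.
Then the maps
\[
Y^X \longrightarrow Y^{QX} \longleftarrow (QY)^{QX} \longrightarrow \Map(|QX|,|QY|)
\]
are weak equivalences of Kan complexes.
In particular, every map of locales $|QX| \to |QY|$ is homotopic to $|Qf|$ for a simplicial map $f \co X \to Y$, which is unique up to simplicial homotopy.
\end{theorem}

\begin{proof}
The first map is a weak equivalence by Lemma~\ref{lem:uniform-cofibrant}, and the second is a trivial fibration.
By Proposition~\ref{prop:uniform-soft}, $QY$ is a soft Kan complex, so Corollary~\ref{cor:cw} applies to the third.
\end{proof}

\begin{remark}
For arbitrary Kan complexes $Y$, the conclusion is not provable even when $X$ is a point.
Indeed, by Corollary~\ref{cor:unit} it would make every Kan complex soft, and hence the continuum decomposable.
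\end{remark}

\section{A univalent universe of soft Kan complexes}
\label{sec:universe}

In this final section we show that the homotopy theory of Theorem~\ref{thm:main} has the structure needed for univalent foundations.
As in~\cite{gh}, we assume an inaccessible set, whose elements are called \emph{small}, and we assume that subsets of small sets are small.
A map is small if its pullback along every simplex is levelwise small.
An induction on~\eqref{equ:Q} shows that $\varepsilon \co QX \to X$ is small for every $X$.

We recall the following results of~\cite{gh}.
Pushforward along a Kan fibration with cofibrant domain preserves Kan fibrations.
There is a small Kan fibration $\pi \co \overline{U} \to U$ between cofibrant Kan complexes, of which every small Kan fibration between cofibrant objects is a pullback.
This fibration is univalent.
In particular, two maps from a cofibrant $K$ to $U$ are homotopic if and only if the corresponding pullbacks of $\pi$ are weakly equivalent over $K$.

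\begin{proposition} \label{prop:type-formers}
Kan fibrations with soft fibres are closed under composition, under the formation of fibrewise path spaces, and under pushforward along Kan fibrations with cofibrant domain.
\end{proposition}

\begin{proof}
Composition is covered by part~(ii) of Lemma~\ref{lem:closure}, applied over each vertex.
The path spaces of a soft Kan complex $Y$ are the fibres of $Y^{\Delta^1} \to Y \times Y$, so they are soft by the same statement.
The fibre over $b$ of the pushforward of $E \to A$ along $A \to B$ is $\Gamma(A_b, E_b)$, which is soft by part~(iii).
\end{proof}

Let $U_s$ be the simplicial set whose $n$-simplices are the $n$-simplices of $U$ equipped, for each of their $n+1$ vertices, with a witness that the fibre of $\pi$ at that vertex is soft.
Let $\pi_s \co \overline{U}_s \to U_s$ be the pullback of $\pi$.

\begin{theorem} \label{thm:universe}
The simplicial set $U_s$ is a soft Kan complex, and $\pi_s$ is a univalent soft fibration.
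For a small map $p$ between cofibrant simplicial sets, the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is a soft fibration,
\item $p$ is a Kan fibration with soft fibres,
\item $p$ is a pullback of $\pi_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Horns of dimension at least $2$ contain all vertices, and horns of dimension $1$ can be filled by degenerate edges.
So $U_s$ is a Kan complex.
A homotopy in $U$ between maps into $U_s$ lifts uniquely to $U_s$, so the path spaces of $U_s$ are those of $U$.
Hence $\pi_s$ is univalent.

Fix a real cover $t$, let $C = C_t$, and let $K$ be cofibrant.
Write $\Pi$ for pushforward along the projection $\mathrm{pr} \co K \times C \to K$, so that $\Pi E = E^C \times_{(K \times C)^C} K$.
This functor preserves Kan fibrations, smallness and fibrewise homotopies.
We prove two claims.

First, every map $K \times C \to U_s$ is homotopic to one that factors through $\mathrm{pr}$.
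Let $E \to K \times C$ be the fibration it classifies.
The fibre of $\Pi E$ over a vertex $k$ is $\Gamma(C,E_k)$, which is soft by Lemma~\ref{lem:closure}.
Over a vertex $(k,m)$, the counit $\Pi E \times C \to E$ is the map $\Gamma(C,E_k) \to E_{k,m}$ evaluating at $m$.
Here an element $m \in M_t$ is given, so $\{m\} \to C$ is a trivial cofibration and evaluation is a trivial fibration.
By Lemma~\ref{lem:fibrewise}, the counit is a weak equivalence.
Now $Q \Pi E \to K$ is a small Kan fibration between cofibrant objects with soft fibres, so it is classified by a map $a \co K \to U_s$.
By univalence, $a \circ \mathrm{pr}$ is homotopic to the given map.

Second, maps $a, b \co K \to U_s$ are homotopic if $a \circ \mathrm{pr}$ and $b \circ \mathrm{pr}$ are.
Let $A$ and $B$ be the fibrations that $a$ and $b$ classify.
Then $A \times C$ and $B \times C$ are homotopy equivalent over $K \times C$.
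Applying $\Pi$, we see that $A^{[t]}$ and $B^{[t]}$ are homotopy equivalent over $K$.
By Lemma~\ref{lem:closure}, $A$ and $B$ are then weakly equivalent over $K$, and the claim follows by univalence.

Let $c \co U_s \to U_s^C$ be the canonical map.
The first claim, for $K = Q(U_s^C)$, gives a map $g \co Q(U_s^C) \to U_s$ with $cg \sim \varepsilon$.
Then $c \circ g \circ Qc \sim c \circ \varepsilon$, so the second claim, for $K = QU_s$, gives $g \circ Qc \sim \varepsilon$.
By 2-out-of-6, $c$ is a weak equivalence.
Thus $U_s$ is soft.

By Lemma~\ref{lem:closure}, $\overline{U}_s$ is soft as well, so $\pi_s$ is a soft fibration by Lemma~\ref{lem:lifting}.
Hence (iii) implies~(i).
The fibres of a soft fibration are fibrant in the soft model structure, so (i) implies (ii).
Finally, (ii) implies (iii) by the definition of $U_s$.
\end{proof}

By Corollary~\ref{cor:cw}, the space of maps from the realization of a cofibrant $K$ into the locale $|QU_s|$ is weakly equivalent to $U_s^K$.
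So the universe of Theorem~\ref{thm:universe} is, up to homotopy, a locale of CW type, as are the types that it classifies.

\end{document}
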